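\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[margin=29mm]{geometry}
\usepackage{amsmath,amssymb,array}

\renewcommand{\a}{\alpha}
\renewcommand{\b}{\beta}
\renewcommand{\l}{\lambda}
\renewcommand{\O}{\Omega}
\newcommand{\e}{\varepsilon}
\newcommand{\s}{\sigma}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\leqs}{\leqslant}
\newcommand{\geqs}{\geqslant}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ID}{{\rm Inndiag}(G_0)}

\newtheorem{theorem}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remk}{Remark}

\begin{document}

\title[The base number and the intersection number]{The exact base number and intersection number \\ of an almost simple group}
\author{Claude}
\date{Autonomous unpublished manuscript}

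\begin{abstract}
Let $G$ be a finite almost simple group. The intersection number $\a(G)$ is the least number of maximal subgroups with trivial intersection, and the base number $\b(G)$ is the least base size of a faithful primitive action of $G$. Burness, Garonzi and Lucchini proved that both are at most $4$, and at most $3$ outside three groups. We determine both invariants for all but finitely many almost simple groups, including every group with a non-classical socle. For large classical groups both are equal to $2$ outside six families, where the answer depends on the outer automorphisms in $G$ and on the existence of a non-geometric maximal subgroup. It follows that $\a(G)=\b(G)$ apart from finitely many groups and certain groups $\O_{2r}^{+}(4)$ with $r$ prime. We show that infinitely many of the latter have $\a(G)=2$ and $\b(G)=3$.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

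Let $G$ be a finite almost simple group with socle $G_0$. If $H$ is a core-free maximal subgroup of $G$, then the \emph{base size} $b(G,H)$ is the least number of conjugates of $H$ with trivial intersection. The \emph{base number} $\b(G)$ is the minimum of $b(G,H)$ over all such $H$, and the \emph{intersection number} $\a(G)$ is the least number of maximal subgroups, conjugate or not, with trivial intersection. Thus $2 \leqs \a(G) \leqs \b(G)$.

Burness, Garonzi and Lucchini studied these invariants for simple groups in \cite{BGL1} and for almost simple groups in \cite{BGL2}. The main result of the second paper, \cite[Theorem 1]{BGL2}, states that
\begin{equation}\label{e:bgl}
\a(G) \leqs \b(G) \leqs 3 \quad \mbox{unless $G \cong S_6$, ${\rm U}_4(2)$ or ${\rm U}_4(2).2$,}
\end{equation}
and that $\b(G)=4$ for these three groups, with $\a(G)=4$ only for the last. What remains is to decide between the values $2$ and $3$. For simple groups, this is done in \cite{BGL1} in the alternating (following \cite{GL}), sporadic, exceptional, linear and odd dimensional orthogonal cases, with partial results for the other classical groups. The same paper shows that $\a({\rm Sp}_4(2^f)')=3$ when $f$ is a power of $2$, and it describes the classification of the simple groups with $\b(G)=2$ as out of reach.

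In this paper we compute both invariants for all but finitely many almost simple groups. The classical groups are the main case. Write $q=p^f$ with $p$ prime, and let $\ID$ be the group of inner-diagonal automorphisms of $G_0$. Let $\cS(G)$ be the set of maximal subgroups of $G$ in Aschbacher's collection $\cS$ of non-geometric subgroups (see \cite{KL}). Let $\cO$ be the following collection of simple groups, where $r \geqs 5$ is a prime and $1$ counts as a power of $2$:
\[
\begin{array}{ll}
{\rm L}_2(q) & \mbox{$f$ a power of $2$, or $p=2$ and $f$ prime;} \\
\O_r(q) & \mbox{$q$ odd and $f$ a power of $2$ (here $\O_5(q) \cong {\rm PSp}_4(q)$);} \\
{\rm P}\O_n^{-}(q) & \mbox{$n \geqs 8$, and both $n$ and $f$ powers of $2$;} \\
{\rm P}\O_{2r}^{+}(q) & q \leqs 4.
\end{array}
\]

\begin{theorem}\label{t:main1}
There is an absolute constant $c$ such that the following hold for every almost simple classical group $G$ with socle $G_0$ and $|G|>c$.
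\begin{itemize}
\item[{\rm (i)}] We have $\a(G)=\b(G)=3$ in each of the following cases:
\begin{itemize}
\item[{\rm (a)}] $p=2$, $f$ is a power of $2$, and either $G_0={\rm Sp}_6(q)$, or $G_0={\rm Sp}_4(q)$ and $G \leqs \Gamma{\rm Sp}_4(q)$;
\item[{\rm (b)}] $G_0 \in \cO$, $G$ properly contains $\ID$, and $\cS(G)$ is empty.
\end{itemize}
\item[{\rm (ii)}] If $G=\O_{2r}^{+}(4)$ with $r$ prime and $\cS(G)$ is empty, then $\a(G)=2$ and $\b(G)=3$.
\item[{\rm (iii)}] In all other cases, $\a(G)=\b(G)=2$.
\end{itemize}
\end{theorem}

\begin{remk}
Some lower bound on $|G|$ is needed, since ${\rm L}_4(4)$ and ${\rm L}_8(2)$ have $\a(G)=3$, while $\a({\rm Sp}_6(4))=2$ (see \cite[Remark 1]{BGL1}). We have not computed $c$, so finitely many classical groups remain undecided.
\end{remk}

\begin{remk}
Whether $\cS(G)$ is empty depends on the degrees of the irreducible modular representations of quasisimple groups, which are not known in general. In dimension at most $12$ it can be read off from \cite{BHR}. For instance, the last condition in (i)(b) follows from the others if $G_0={\rm L}_2(q)$ or $\O_7(q)$. So for large primes $p$ we have $\b({\rm SO}_7(p^2))=2$, but $\a({\rm Aut}(\O_7(p^2)))=3$.
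\end{remk}

For the other socles we need no assumption on $|G|$. As in \cite{BGL1}, let $\mathcal{A}$ be the set of integers $2r$ such that $r \ne 11$ is prime and $2r-1$ is not a prime power. Let $\mathcal{B}$ be the set of integers $n=r(r+2)$ such that $r$ and $r+2$ are prime and every proper primitive subgroup of $S_n$ lies in $A_n$.

\begin{theorem}\label{t:main2}
Let $G$ be an almost simple group whose socle $G_0$ is not isomorphic to a classical group. Then $\a(G)=\b(G) \leqs 3$, with equality if and only if $G_0={\rm M}_{22}$, or $G=A_n$ with $n \in \{7,11,12\} \cup \mathcal{A}$, or $G=S_n$ with $n \in \{9,10,16\} \cup \mathcal{A} \cup \mathcal{B}$.
\end{theorem}

Much of Theorem \ref{t:main2} follows from the literature. The new cases are the groups with socle $G_2(q)$ containing field automorphisms, and the lower bounds on $\a(S_n)$.

Only two simple groups with $\a(G)<\b(G)$ are identified in \cite{BGL1}, namely ${\rm U}_4(2)$ and ${\rm Sp}_6(4)$. By Theorems \ref{t:main1} and \ref{t:main2}, every large almost simple group with this property has the form $\O_{2r}^{+}(4)$. Our final result shows that such groups exist.

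\begin{theorem}\label{t:main3}
There are infinitely many primes $r$ such that $G=\O_{2r}^{+}(4)$ satisfies $\a(G)=2$ and $\b(G)=3$.
\end{theorem}

\section{Preliminaries}\label{s:prel}

We use the notation of \cite{KL} for simple groups and for the types of geometric subgroups. Every maximal subgroup of $G$ meets $G_0$ nontrivially, so two maximal subgroups with trivial intersection are both core-free. From now on, all maximal subgroups are assumed to be core-free. By \eqref{e:bgl}, our task is to decide whether two of them, or two conjugate ones, can meet trivially.

\subsection{Probabilistic methods}

We use the method of Liebeck and Shalev \cite{LSh}. For a random $g \in G$, the probability that $H \cap H^g$ meets the class $x^G$ is at most $|x^G \cap H|^2/|x^G|$. We call this number the \emph{contribution} of the class. If the contributions of the classes of elements of prime order sum to less than $1$, then $b(G,H)=2$. A set of classes, each of size at least $B$ and together containing at most $A$ elements of $H$, contributes at most $A^2/B$.

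\subsection{Frobenius maps}

Let $\K$ be the algebraic closure of $\F_q$. For a classical group with natural module $V$, we set $n=\dim V$ and $\bar{V}=V \otimes \K$. We write $\ID=\bar{G}^F$, where $\bar{G}$ is an adjoint simple algebraic group and $F$ is a Frobenius map.

\begin{lem}\label{l:frob}
Let $X$ be a linear algebraic group defined over $\F_q$, with Frobenius map $F$, and suppose $X^F=1$.
\begin{itemize}
\item[{\rm (i)}] $X^{\circ}$ is a split torus, and it is trivial if $q>2$.
\item[{\rm (ii)}] $X$ has no closed $F$-stable subgroup of index $2$.
\end{itemize}
\end{lem}

\begin{proof}
The unipotent radical $R$ of an $F$-stable Borel subgroup has $q^{\dim R}$ fixed points, so $X^{\circ}$ is a torus. Its number of fixed points is a product of cyclotomic values $\Phi_j(q)$, with every $j$ equal to $1$ precisely when the torus is split. Since $\Phi_j(q)>1$ unless $(j,q)=(1,2)$, this gives (i). By Lang's theorem, $F$ has no nontrivial fixed points on the finite group $X/X^{\circ}$. So $x \mapsto x^{-1}F(x)$ is surjective on this group, and hence on its $F$-stable quotients. This map is trivial on a group of order $2$, so (ii) follows.
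\end{proof}

In particular, if $q>2$ then two $F$-stable closed subgroups of $\bar{G}$ with an infinite intersection meet nontrivially in $\bar{G}^F$. This observation is also used in \cite{BGS3}.

\begin{lem}\label{l:sub}
Let $G_0={\rm Sp}_n(q)$ with $q>4$ an even square, or $G_0=\O_n^{+}(4)$ with $n \geqs 10$. Let $\s$ and $\tau$ be involutory automorphisms of $G_0$ induced by semilinear maps that are not linear. Then $C_{G_0}(\s) \cap C_{G_0}(\tau) \ne 1$.
\end{lem}

\begin{proof}
Extend $\s$ to a Frobenius map of $\bar{G}$ with $\s^2=F$. The element $g=\s\tau$ is an isometry of $V$ inverted by $\s$. So $C=C_{\bar{G}}(g)$ is $\s$-stable, and $C^{\s}$ lies in the given intersection. Since $\dim C>0$, Lemma \ref{l:frob} settles the case $q>4$.

Let $q=4$ and suppose $C^{\s}=1$. Then $C^{\circ}$ is a torus on which $\s$ acts by squaring. Let $g=g_sg_u$ be the Jordan decomposition. Now $g_u$ normalises a Borel subgroup of $C_{\bar{G}}(g_s)^{\circ}$, and it centralises an infinite subgroup of the unipotent radical unless this radical is trivial. Hence $g_s$ is regular, so its eigenvalues on $[\bar{V},g_s]$ are distinct and $\dim [\bar{V},g_s] \geqs n-2$. Thus $g_u$ is trivial on this space and $g_s$ lies in a torus centralised by $g$. Therefore $g_s^2=\s(g_s)=g_s^{-1}$ and $g_s$ has at most three eigenvalues, a contradiction.
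\end{proof}

\subsection{Known base sizes}

\begin{thm}\label{t:known}
In {\rm (i)} and {\rm (ii)}, let $H$ be a maximal subgroup of a sufficiently large almost simple classical group $G$.
\begin{itemize}
\item[{\rm (i)}] If $H$ is soluble and non-parabolic, and $G_0 \ne {\rm L}_2(q)$, then $b(G,H)=2$. If $G_0={\rm L}_2(q)$ and $H$ has type ${\rm GL}_1(q) \wr S_2$, then $b(G,H)=2$ unless $G$ properly contains ${\rm PGL}_2(q)$.
\item[{\rm (ii)}] If $G_0 \in \cO$ and $H \in \cS(G)$, then $b(G,H)=2$ unless $G_0=\O_7(q)$ and $H$ has socle $G_2(q)$.
\item[{\rm (iii)}] Let $\bar{H}$ be a maximal subgroup of positive dimension in a classical group $\bar{G}$, of type ${\rm GL}_m \wr S_t$, ${\rm Sp}_m \wr S_t$ or ${\rm O}_m \wr S_t$ with $t \geqs 3$, or of type ${\rm Sp}_2 \otimes {\rm O}_3$. If $\bar{H}$ has type ${\rm Sp}_2 \wr S_3$, then $\bar{H} \cap \bar{H}^g$ is infinite for all $g \in \bar{G}$. Otherwise it is trivial for all $g$ in a dense open subset of $\bar{G}$.
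\end{itemize}
\end{thm}

\begin{proof}
These are special cases of \cite[Theorem 2]{Bur21}, \cite[Theorem 1]{BGS2} (see also \cite[Theorem 1]{BW}) and \cite[Theorem 5]{BGS3}, respectively.
\end{proof}

\section{Non-classical groups}\label{s:non}

In this section we prove Theorem \ref{t:main2}. For simple groups it is \cite[Theorem 1(i)]{BGL1}, so we assume $G \ne G_0$.

\subsection{Alternating and sporadic groups}

If $G_0$ is sporadic, then $\b(G)=2$ unless $G_0={\rm M}_{22}$, by \cite{BOW} (see \cite[Section 3.2]{BGL2}). Each maximal subgroup of ${\rm M}_{22}.2$ has order at least $1320$ by \cite{Atlas}, and $1320^2>|{\rm M}_{22}.2|$. So $\a({\rm M}_{22}.2)=3$.

\begin{prop}\label{p:sym}
Theorem \ref{t:main2} holds for $G=S_n$, where $n=7$ or $n \geqs 9$.
\end{prop}

\begin{proof}
By \cite{BGS1}, a primitive maximal subgroup $H$ has $b(G,H)=2$, except that $b(S_9,{\rm AGL}_2(3))=b(S_{10},{\rm P\Gamma L}_2(9))=3$. This settles $n \in \{7,11,12\}$. It also settles $n \in \{9,10\}$, where all other pairs of maximal subgroups satisfy $|H||K|>n!$.

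Let $n \geqs 13$ and suppose $\b(G)=3$. Then every proper primitive subgroup lies in $A_n$. The groups ${\rm AGL}_1(n)$, ${\rm PGL}_2(n-1)$, $S_7$ and ${\rm M}_{22}.2$ show that neither $n$ nor $n-1$ is an odd prime power, and that $n \ne 21,22$. Write $n=ab$, where $b$ is the least divisor of $n$ with $b \geqs 3$. By \cite[Theorem 1.2]{James}, we have $b(G,S_b \wr S_a)=2$ if $a \geqs \max\{8,b+3\}$, so this inequality fails. If $a \leqs 2$ then $n \in \mathcal{A}$. If $3 \leqs a \leqs 7$, then the conditions above leave $n \in \{15,16,35\}$. If $a \geqs 8$, then $b$ is prime and $b<a \leqs b+2$, and the minimality of $b$ forces $a=b+2$ to be prime. Hence $n \in \{16\} \cup \mathcal{A} \cup \mathcal{B}$.

Conversely, let $n$ lie in this set. Then $G$ has no primitive maximal subgroup: see \cite[Lemma 1]{GL} for $n \in \mathcal{A}$, and note that a primitive group of degree $16$ not containing $A_{16}$ lies in ${\rm AGL}_4(2)<A_{16}$. So each maximal subgroup is the stabiliser of a partition, which is uniform or has two parts. Suppose two of them meet trivially. Then parts from different partitions share at most one point. Joining the parts that meet gives a bipartite graph with $n$ edges and no nontrivial automorphism preserving its sides. For these values of $n$ the graph is complete bipartite, a union of cycles, or the bipartite complement of a union of cycles, unless $n=16$ and its sides have sizes $8$ and $4$. In the last case, two of the eight vertices of degree $2$ have the same neighbours. In each case there is a nontrivial automorphism preserving the sides, so $\a(G)=3$.
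\end{proof}

\subsection{Exceptional groups}

The groups $G_2(2)'$ and ${}^2G_2(3)'$ are isomorphic to classical groups. For every other exceptional socle apart from $G_2(q)$, a maximal subgroup with base size $2$ is given in \cite[Section 3.3]{BGL2}. So the next result completes the proof of Theorem \ref{t:main2}. Except when $q=4$, we use the subgroup of type $A_1\tilde{A}_1$, which is treated for $G=G_0$ in \cite{BGL1} and its appendix by Burness and Guralnick.

\begin{prop}\label{p:g2}
If $G_0=G_2(q)$ with $q \geqs 3$, then $\b(G)=2$.
\end{prop}

\begin{proof}
First let $q$ be odd. There is a cyclic maximal torus $T=\la t \ra=C_{G_0}(T)$ of odd order $q^2+q+1$, which is inverted by an involution $x \in G_0$. The subgroup $H=C_G(x)$ is maximal, and $H \cap H^t$ centralises $\la x,T \ra$. Hence $H \cap H^t \cap G_0=C_T(x)=1$. An outer automorphism of prime order has centraliser $G_2(q_0)$ or ${}^2G_2(q)$ in $G_0$, where $q_0^2 \leqs q$, and neither group has an element of order $q^2+q+1$. So $H \cap H^t=1$.

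Next let $q \geqs 8$ be even. Let $V$ be the $6$-dimensional symplectic module for $G_0$, and let $H_0={\rm SL}(A) \times {\rm SL}(B)$ be the maximal subgroup of type $A_1\tilde{A}_1$, with $\dim A=\dim B=2$. Then $V=U \perp U^{\perp}$, where $U$ is the Frobenius twist $A^{(2)}$ and $U^{\perp}=A \otimes B$. The index $|G_0:H_0|=q^4(q^4+q^2+1)$ is the number of nondegenerate $2$-spaces in $V$, so $G_0$ is transitive on them. The stabiliser of $U$ in ${\rm Aut}(G_0)$ is $H_0\la \phi \ra$, where $\phi$ squares coordinates.

Fix bases $X,Y$ of $A$ and $b_1,b_2$ of $B$. Multiplication identifies $A^{(2)} \otimes A$ with the space $S^3A$ of cubic forms, so ${\rm Hom}(U,U^{\perp}) \cong S^3A \otimes B$. Let $\l$ generate $\F_q^{\times}$ and set
\[
\theta=(X^3+Y^3) \otimes b_1+\l XY^2 \otimes b_2.
\]
The image of $\theta$ is spanned by $X \otimes b_1$ and $Y \otimes b_1+\l X \otimes b_2$. It is totally isotropic, so the graph of $\theta$ is a nondegenerate $2$-space. It suffices to show that $\theta$ has trivial stabiliser in $H_0\la \phi \ra$.

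Suppose $(g,h)\phi^i$ fixes $\theta$. Then $g$ preserves $\Pi=\la X^3+Y^3,XY^2 \ra$. The only forms in $\Pi$ with a repeated factor are the multiples of $XY^2$, so $g={\rm diag}(\omega,\omega^{-1})$ for some $\omega$, and then $\omega^3=1$. Now $g$ has determinant $\omega^{-1}$ on $\Pi$ and $\det h=1$, so $\l^{2^i}=\omega\l$. Thus $q-1$ divides $3(2^i-1)$, which is impossible if $i$ is a proper divisor of $f \geqs 3$. So the stabiliser lies in $H_0$. Taking $i=0$ we get $\omega=1$, and so $g=h=1$.

Finally, let $G=G_2(4).2$ and $H={\rm PGL}_2(13)$. Two involutions of ${\rm L}_2(13)$ can have product of order $13$, so they are not long root elements and they lie in the class \texttt{2B} of \cite{Atlas}. An element of order $3$ in $H$ cyclically permutes three eigenspaces of an element of order $13$. So it fixes a nonzero vector of $V$ and lies in \texttt{3B}. The elements of $H$ in \texttt{2B}, \texttt{2C} and \texttt{3B}, and those of order $7$ or $13$, therefore contribute at most
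\[
\frac{91^2}{65520}+\frac{78^2}{20800}+\frac{182^2}{1397760}+\frac{636^2}{11980800}<1. \qedhere
\]
\end{proof}

\section{Classical groups}\label{s:class}

We now begin the proof of Theorem \ref{t:main1}. In this section and the next, $G$ is classical and $|G|$ is sufficiently large. Statements about maximal subgroups are taken from \cite[Chapter 8]{BHR} for $n \leqs 12$ and from \cite[Section 3.5]{KL} for $n \geqs 13$.

\subsection{A reduction}

\begin{prop}\label{p:red}
If $G_0 \notin \cO$ and $G$ is not as in Theorem \ref{t:main1}{\rm (i)(a)}, then $\b(G)=2$.
\end{prop}

If $G_0={\rm P}\O_8^{+}(q)$, or if $G_0={\rm Sp}_4(q)$ with $q$ even and $G \not\leqs \Gamma{\rm Sp}_4(q)$, then $G$ has a soluble maximal subgroup normalising a maximal torus and Theorem \ref{t:known}(i) applies. We exclude these groups. Every other group in the proposition has a maximal subgroup $H$ listed in Table \ref{tab:1}. In Case 7, the second type is needed only for certain groups with $(\e,q)=(+,5)$ or $(-,3)$. We put $t=4$ in Cases 4--6.

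\begin{table}[h]
\[
\begin{array}{clll} \hline
\mbox{Case} & G_0 & \mbox{Type of $H$} & \mbox{Conditions} \\ \hline
1 & {\rm L}_n^{\e}(q) & {\rm GL}_{n/t}^{\e}(q^t) & \\
2 & {\rm PSp}_n(q) & {\rm Sp}_{n/t}(q^t) & n \geqs 10 \\
3 & {\rm P}\O_n^{\e}(q) & {\rm O}_{n/t}^{\e}(q^t) & \mbox{$n/t \geqs 3$, $n$ even or odd} \\
4 & {\rm L}_n^{\e}(q) & {\rm GL}_{n/4}^{\e}(q) \wr S_4 & n=2^a \geqs 4 \\
5 & {\rm PSp}_n(q) & {\rm Sp}_{n/4}(q) \wr S_4 & n=2^a \geqs 8 \\
6 & {\rm P}\O_n^{+}(q) & {\rm O}_{n/4}^{+}(q) \wr S_4 & n=2^a \geqs 16 \\
7 & {\rm P}\O_n^{\e}(q) & \mbox{${\rm O}_2^{\e}(q) \wr S_{n/2}$ or ${\rm O}_1(q) \wr S_n$} & \mbox{$n/2 \geqs 5$ prime, $q \geqs 5$ if $\e=+$} \\
8 & {\rm PSp}_6(q) & {\rm Sp}_2(q) \otimes {\rm O}_3(q) & \mbox{$q$ odd} \\
9 & \mbox{see caption} & \mbox{subfield subgroup over $\F_{q_0}$} & \mbox{$q=q_0^t$, $q_0>2$ if $n=2$} \\ \hline
\end{array}
\]
\caption{In Cases 1--3 and 9, $t$ is an odd prime. In Case 9, $G_0$ is ${\rm L}_2(q)$, ${\rm PSp}_4(q)$, ${\rm PSp}_6(q)$, $\O_n(q)$ with $n$ prime, or ${\rm P}\O_n^{-}(q)$ with $n=2^a$.}
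\label{tab:1}
\end{table}

Proposition \ref{p:red} follows from the next two lemmas. For simple groups with $n \geqs 6$, the conclusion in Cases 1--3 is a result of Burness, Guralnick and Saxl quoted in \cite[Proposition 6.2]{BGL1}. We do not use that result.

\begin{lem}\label{l:large}
There is an absolute constant $n_0$ such that $b(G,H)=2$ for all $(G,H)$ in Table \ref{tab:1} with $n \geqs n_0$.
\end{lem}

\begin{proof}
All implied constants in this proof are absolute. Let $\rho=q$ if $G_0$ is linear or unitary, and $\rho=q^{1/2}$ otherwise, so $|G|=\rho^{n^2+O(n)}$. Let $x \in H$ have prime order $r$. If $x \in {\rm PGL}(V)$, let $\hat{x}$ be a lift of $x$. Let $s$ be the codimension of its largest eigenspace on $\bar{V}$, and let $d(x)$ be the codimension of its centraliser in ${\rm GL}(\bar{V})$. The standard estimates for class sizes (see \cite[Section 3]{Bur2}) give
\begin{equation}\label{e:inner}
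|x^G|=\rho^{d(x)+O(n)}, \qquad |x^G| \geqs \rho^{\max\{2s(n-s),\,ns\}-O(s\log n)}
\end{equation}
for $x \in {\rm PGL}(V)$. For $x \notin {\rm PGL}(V)$ they give
\begin{equation}\label{e:outer}
|x^G|=|G|^{1-1/r}\rho^{O(n)}.
\end{equation}

First consider the elements $x \in {\rm PGL}(V)$ with $s<n/4$. We may choose $\hat{x}$ to be an isometry such that $\hat{x}-1$ has rank $s$. An $m$-dimensional space of the same kind as $V$ has at most $4\rho^{2jm}$ isometries $y$ with $y-1$ of rank $j$. To see this, choose the image $J$ of $y-1$ and then the map $y-1$ itself, which vanishes on $J^{\perp}$ if there is a form. In Cases 1--6, the bound $s<n/4$ forces $\hat{x}$ to be linear over the extension field, or to fix the four summands. In Case 9, $\hat{x}$ is defined over $\F_{q_0}$. In Case 7, it acts nontrivially on at most $2s$ summands. So for each $s$, the group $H$ has at most $\rho^{2sn/3+O(s\log n)}$ such elements. By \eqref{e:inner}, their total contribution is at most
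\[
\sum_{1 \leqs s<n/4}\rho^{4sn/3-3sn/2+O(s\log n)},
\]
which tends to $0$ as $n \to \infty$, uniformly in $q$.

The remaining elements satisfy $|x^G| \geqs \rho^{3n^2/8-o(n^2)}$. In Case 7, or if $t \geqs 7$, we have $|H|^2 \leqs \rho^{2n^2/7+o(n^2)}$ and the result follows. So we may assume $3 \leqs t \leqs 5$. Then $|H|=|G|^{1/t}\rho^{O(n)}$, and $H$ has a normal subgroup of index $\rho^{O(n)}$ which is a central product of at most four quasisimple classical groups. In particular, $H$ has $\rho^{O(n)}$ conjugacy classes by \cite{FG}. We claim that
\begin{equation}\label{e:claim}
|x^H| \leqs |x^G|^{1/t}\rho^{O(n)}.
\end{equation}
Given this, the remaining elements contribute at most $\rho^{-n^2/8+o(n^2)}$ and the proof is complete.

Suppose $x \in {\rm PGL}(V)$. In Case 9, the claim follows by applying \eqref{e:inner} to $G$ and to $H$. Otherwise $x$ permutes the summands of a decomposition $\bar{V}=V_1 \oplus \cdots \oplus V_t$ with $\dim V_i=m$. Choose $\hat{x} \in {\rm GL}(\bar{V})$ of order $r$. For a $\K\la \hat{x} \ra$-module $M$, let $a(M) \in \mathbb{R}^r$ be the vector of eigenvalue multiplicities if $r \ne p$, and the dual of the Jordan partition if $r=p$. Then $a$ is additive on direct sums and $\dim C_{{\rm GL}(M)}(\hat{x})=\|a(M)\|^2$. Put $a_i=a(V_i)$ if $x$ fixes $V_i$, and $a_i=(m/r,\ldots,m/r)$ otherwise. Then $a(\bar{V})=\sum_i a_i$, and the centraliser of $\hat{x}$ in $\prod_i{\rm GL}(V_i)$ has codimension
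\[
d'=tm^2-\sum_i\|a_i\|^2 \leqs \frac{1}{t}\Big(n^2-\Big\|\sum_i a_i\Big\|^2\Big)=\frac{d(x)}{t}.
\]
The class size formulae for the factors give $|x^H| \leqs \rho^{d'+O(n)}$, so \eqref{e:claim} holds.

Now suppose $x \notin {\rm PGL}(V)$. An element $y$ of order $r$ in dimension $m$ has $d(y) \leqs m^2(1-1/r)$. So by \eqref{e:inner} and \eqref{e:outer}, each quasisimple factor $S$ normalised by $x$ satisfies $|S:C_S(x)| \leqs |S|^{1-1/r}\rho^{O(n)}$. The same bound holds if $S$ is a product of $r$ factors permuted cyclically by $x$. Hence $|x^H| \leqs |H|^{1-1/r}\rho^{O(n)}$, and \eqref{e:claim} follows from \eqref{e:outer}.
\end{proof}

\begin{lem}\label{l:bounded}
For fixed $n$ and sufficiently large $q$, we have $b(G,H)=2$ for all $(G,H)$ in Table \ref{tab:1}.
\end{lem}

\begin{proof}
Here the implied constants depend only on $n$. Let $d=\dim \bar{G}$ and note that $\ID$ has index at most $2f$ in $G\,\ID$. We show that $H \cap H^g=1$ with probability tending to $1$ for a random $g \in G_0$.

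In Cases 1--8, $H$ normalises an $F$-stable subgroup $\bar{H}$ as in Theorem \ref{t:known}(iii), not of type ${\rm Sp}_2 \wr S_3$. We have $H \cap \ID \leqs \bar{H}$ and $2\dim \bar{H}<d$. The elements $g$ with $\bar{H} \cap \bar{H}^g \ne 1$ form a constructible set defined by boundedly many equations of bounded degree. So they lie in a proper subvariety of $\bar{G}$ of bounded degree, which has $O(q^{d-1})$ points in $\bar{G}^F$. Thus $H \cap H^g$ meets $\ID$ nontrivially with probability $O(q^{-1})$, as in \cite{BGS3}. It remains to consider field, graph-field and graph automorphisms of prime order.

A field or graph-field automorphism of order $r$ has $|x^G| \gg q^{d(1-1/r)}$. By the Lang--Steinberg theorem applied to $\bar{H}$, each coset of $\ID$ contains $O(q^{(1-1/r)\dim \bar{H}})$ such elements of $H$. Their total contribution is therefore $O(fq^{-1/2})$.

There are boundedly many classes of graph involutions $x$, so for these it is enough to check that $2\dim x^{\bar{H}}<\dim x^{\bar{G}}$. Let $\bar{H}$ stabilise $V_1 \oplus \cdots \oplus V_t$, where $\dim V_i=m$ and $t \geqs 3$. In the linear and unitary cases, $x$ is given by a nondegenerate symmetric or alternating form, up to scalars, which pairs each $V_i$ with a single $V_j$. If the form is alternating, then $\dim x^{\bar{G}}=n(n-1)/2-1$ and $\dim x^{\bar{H}} \leqs nm/2-1$. Otherwise $\dim x^{\bar{G}}=n(n+1)/2-1$ and $\dim x^{\bar{H}} \leqs n(m+1)/2-1$. These bounds suffice because $n \geqs 2m+1$. In the orthogonal case, $x$ lifts to an involutory isometry $\hat{x}$ with $\hat{x}-1$ of odd rank $s$, and $\dim x^{\bar{G}}=s(n-s)$. Let $s_i$ be the rank of $\hat{x}-1$ on $V_i$ if $x$ fixes $V_i$, and let $s_i=m/2$ otherwise. Then $\sum_i s_i=s$ and
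\[
\dim x^{\bar{H}} \leqs \sum_i s_i(m-s_i) \leqs s(n-s)/t.
\]

Finally, consider Case 9 and let $\ell$ be the rank of $\bar{G}$. There are $O(q_0^{\ell})$ classes of inner-diagonal or graph automorphisms $x$ of prime order meeting $H$. Each has $e=\dim x^{\bar{G}} \geqs \ell+1$, $|x^G \cap H|=O(q_0^e)$ and $|x^G| \gg q^e$. So together they contribute $O(q_0^{\ell+(2-t)(\ell+1)})=O(q^{-1/3})$. A field automorphism of order $r$ has $|x^G| \gg q^{d(1-1/r)}$. The number of these in $H$, in a given coset of $\ID$, is $O(q_0^{d(1-1/r)})$ if $r \ne t$. If $r=t$, it is at most the number of solutions of $y^t=1$ in $\bar{G}(q_0)$, which is $O(q_0^d)$ in general and $O(q_0^{d-1})$ for $t=3$. So field automorphisms contribute $O(fq^{-1/3})$.
\end{proof}

\subsection{Two-dimensional linear groups}

\begin{prop}\label{p:l2}
Theorem \ref{t:main1} holds if $G_0={\rm L}_2(q) \in \cO$.
\end{prop}

\begin{proof}
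By Theorem \ref{t:known}(i), we may assume that $G$ properly contains ${\rm PGL}_2(q)$. Then $\cS(G)$ is empty. Each maximal subgroup is either the stabiliser of an $F$-stable set $\Delta$ of one or two points of $\mathbb{P}^1(\K)$, or a subgroup $C_G(\s)$, where $p=2$ and $\s \in G$ is an involutory field automorphism.

Take two distinct sets $\Delta$ and $\Delta'$. If their union consists of at most three points, all rational, then its pointwise stabiliser in $G$ is nontrivial because $G \ne {\rm PGL}_2(q)$. Otherwise the sets are disjoint and one of them has size $2$. Then a unique involution in ${\rm PGL}_2(\K)$ has $\Delta$ and $\Delta'$ as orbits, and it lies in ${\rm PGL}_2(q)$ by uniqueness.

Now let $H=C_G(\s)$. It meets its conjugates nontrivially by Lemma \ref{l:sub}, and it meets the Borel subgroups nontrivially by comparing orders. Let $|\Delta|=2$. If $\s\Delta=\Delta$ then $\s \in H \cap G_{\Delta}$. If not, some element of ${\rm PGL}_2(\K)$ interchanges $\Delta$ and $\s\Delta$. So the stabiliser $X$ of $\{\Delta,\s\Delta\}$ in ${\rm PGL}_2(\K)$ has a $\s$-stable subgroup of index $2$. By Lemma \ref{l:frob}(ii) there exists $1 \ne g \in X^{\s}$, and $g$ or $g\s$ lies in $H \cap G_{\Delta}$. Hence $\a(G)=3$.
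\end{proof}

\subsection{Symplectic groups}

\begin{prop}\label{p:sp}
If $G$ is as in Theorem \ref{t:main1}{\rm (i)(a)}, then $\a(G)=3$.
\end{prop}

\begin{proof}
Let $H$ and $K$ be maximal subgroups of $G$, and write $H_0$ and $K_0$ for their intersections with $G_0$. We may assume $|H_0||K_0| \leqs |G_0|$. The maximal subfield subgroups are centralisers of involutory field automorphisms, so by Lemma \ref{l:sub} we may assume $H$ is not one of them. If $n=4$, then $|H_0|>q^6$ and $|K_0|>q^4$, a contradiction.

Let $n=6$. Every maximal subgroup meets $G_0$ in a group of order more than $q^9$. This order exceeds $q^{12}$ unless the type is ${\rm Sp}_2(q) \wr S_3$, ${\rm Sp}_2(q^3)$ or ${\rm Sp}_6(q^{1/2})$. So $H_0=\bar{H}^F$, where $\bar{H}$ has type ${\rm Sp}_2 \wr S_3$, and either $K_0=\bar{K}^F$ for a conjugate $\bar{K}$ of $\bar{H}$, or $K_0=\bar{G}^{\s}$ with $\s^2=F$. By Theorem \ref{t:known}(iii), the $F$-stable group $\bar{H} \cap \bar{K}$ is infinite in the first case, and the $\s$-stable group $\bar{H} \cap \s(\bar{H})$ is infinite in the second. Lemma \ref{l:frob}(i) now gives $H_0 \cap K_0 \ne 1$.
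\end{proof}

\section{Orthogonal groups}\label{s:orth}

To complete the proof of Theorem \ref{t:main1}, we may assume that $G_0 \in \cO$ is $\O_r(q)$, ${\rm P}\O_n^{-}(q)$ or ${\rm P}\O_{2r}^{+}(q)$. Let $Q$ be the quadratic form on $V$, with polar form $B$ and adjoint map $x \mapsto x^*$. Every automorphism of $G_0$ is induced by a semisimilarity of $V$.

If $G \geqs \ID$, which is automatic when $q$ is even, then each maximal subgroup outside $\cS(G)$ is of one of the following kinds:
\begin{itemize}
\item[(P)] the stabiliser of a totally singular subspace, or of a nonsingular $1$-space with $q$ even;
\item[(N)] the stabiliser of a decomposition $\bar{V}=U \perp U^{\perp}$, where $F$ fixes or interchanges the summands;
\item[(L)] a subgroup of type ${\rm GL}_r(q).2$, where $G_0={\rm P}\O_{2r}^{+}(q)$;
\item[(F)] a subgroup $C_G(\s)$ of type ${\rm O}_{2r}^{\pm}(2)$, where $G_0=\O_{2r}^{+}(4)$.
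\end{itemize}
Here (N) covers the stabilisers of nondegenerate subspaces and the types ${\rm O}_{n/2}(q)^2$ and ${\rm O}_{n/2}(q^2)$. Note that $\O_r(q)$ has two classes of subfield subgroups over $\F_{q^{1/2}}$, which are fused in ${\rm SO}_r(q)$. The same is true of the subgroups $G_2(q)<\O_7(q)$. So by Theorem \ref{t:known}(ii),
\begin{equation}\label{e:S}
\mbox{if $G \geqs \ID$ and $\cS(G) \ne \emptyset$, then $\b(G)=2$.}
\end{equation}

\begin{lem}\label{l:par}
Suppose $G \geqs \ID$. A subgroup of kind {\rm (P)} meets every subgroup in the list above nontrivially. A subgroup of kind {\rm (L)} meets those of kinds {\rm (L)} and {\rm (F)} nontrivially.
\end{lem}

\begin{proof}
If $q \leqs 4$, then $n$ is large and we compare orders. The subgroups of kind (P) have index at most $q^{n^2/6+O(n)}$, and all subgroups in the list have order at least $q^{n^2/4-O(n)}$. Up to bounded factors, the orders in kinds (L) and (F) are $q^{r^2}$ and $q^{r^2-r/2}$, while $|G|$ is $q^{2r^2-r}$. If $q>4$, then only (P) and (N) occur. The corresponding subgroup of $\bar{G}$ has dimension greater than that of a Borel subgroup in kind (P), and at least the number of positive roots in kind (N). So Lemma \ref{l:frob}(i) applies.
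\end{proof}

\subsection{Odd characteristic}

Assume $q$ is odd, so $|\ID:G_0|=2$. A subgroup of kind (N) is the centraliser in $G$ of the image of a self-adjoint similarity.

The two constructions in the next proof are explicit forms of the regular orbit and the generic orbit in \cite[Theorem 8]{BGS3}. For $G_0=\O_n(q)$ and $G \leqs {\rm SO}_n(q)$, the conclusion is already in \cite{BGL1,BGL2}.

\begin{lem}\label{l:odd1}
If $q$ is odd and $G$ does not properly contain $\ID$, then $\b(G)=2$.
\end{lem}

\begin{proof}
We construct an involution $x \in {\rm O}(V)$, whose eigenspaces have dimensions differing by at most $1$, and an isometry $u$ of odd order inverted by $x$. Then $H=C_G(x)$ is maximal, and $xu$ is conjugate to $x$ under $\la u \ra \leqs G_0$. Let $g$ be a semisimilarity that centralises $x$ and $xu$ modulo scalars. Then $x^g=\pm x$ and $u^g=\pm u$, and in fact $u^g=u$ because $u$ has odd order. We must show that $g$ is a scalar if its image lies in $G$.

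\smallskip
\noindent \emph{Case 1. $G \leqs \ID$.}
Let $k$ be the largest odd integer with $k \leqs n$. Let $V_1$ have basis $v_0,\ldots,v_{k-1}$, where $B(v_i,v_j)=(-1)^i\delta_{i+j,k-1}$. Set $xv_i=(-1)^iv_i$ and $Nv_i=v_{i+1}$, with $v_k=0$. If $n$ is odd, take $V=V_1$. If $n$ is even, take $V=V_1 \perp \la w \ra$ with $xw=-w$ and $Nw=0$, choosing $Q(w)$ to give the required type. Put $u=(1+N)(1-N)^{-1}$.

Since $g$ commutes with $u$, it commutes with $N$ and fixes $\la v_{k-1} \ra={\rm im}\,N^{k-1}$. So $x^g=x$. If $n$ is even, then $g$ fixes $\la w \ra=\ker N \cap \ker(x+1)$, and hence also $V_1$. On $V_1$, the linear map $g$ is a polynomial in $N^2$, so it is self-adjoint. As $g$ is a similarity, $g^2$ is scalar on $V_1$, and therefore so is $g$. Thus $g$ is a scalar multiple of the identity or of the reflection in $w$. The latter is not inner-diagonal.

\smallskip
\noindent \emph{Case 2. $G \not\leqs \ID$.}
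Here $G \cap \ID=G_0$. Put $m=\lfloor n/2 \rfloor$ and first assume $G_0 \ne {\rm P}\O_{2r}^{+}(3)$. Then $f$ or $m$ is even, so $q^m \equiv 1 \pmod 4$. Equip $L=\F_{q^{2m}}$ with the minus type form $v \mapsto {\rm Tr}_{\F_{q^m}/\F_q}(v^{q^m+1})$, and take $V=L$ or $L \perp \la w \ra$. On $L$, let $x$ be the map $v \mapsto v^{q^m}$ and let $u$ be multiplication by an element $\zeta$ of odd order $(q^m+1)/2$. Both maps fix $w$. Since $\F_p[\zeta]=L$, the map $g$ acts on $L=[V,u]$ as multiplication by some $\gamma \in L$. In particular, $g$ is linear. Moreover $\gamma^{q^m}=\pm\gamma$, and the multiplier $\gamma^{q^m+1}$ lies in $\F_q$, so $\gamma^2 \in \F_q$.

If $n$ is odd, we scale $g$ so that $gw=w$, and then $\gamma=\pm 1$. The map that is $-1$ on $L$ and fixes $w$ has nonsquare spinor norm, so it lies in $\ID \setminus G_0$. If $n$ is even and $\gamma \notin \F_q$, then $g$ has nonsquare multiplier $\gamma^2$ and determinant $\gamma^{2m}$. So again its image lies in $\ID \setminus G_0$.

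For $G_0={\rm P}\O_{2r}^{+}(3)$, take $V=L \oplus L$ with $L=\F_{3^r}$ and $Q(v,v')={\rm Tr}(vv')$. Let $x$ swap the coordinates and let $u=(\zeta,\zeta^{-1})$, where $\zeta$ has odd order $(3^r-1)/2$. As $\zeta$ and $\zeta^{-1}$ are not Galois conjugate, we get $g=(\gamma,\pm\gamma)$ with $\gamma^2 \in \F_3$. Hence $\gamma \in \F_3$, and the image of $(1,-1)$ lies in $\ID \setminus G_0$.
\end{proof}

\begin{lem}\label{l:odd2}
Let $V$ be an orthogonal space of dimension $n \geqs 5$ over $\F_q$, with $q$ odd, and let $x$ and $y$ be self-adjoint similarities. Suppose their images have trivial common centraliser in ${\rm PGO}(V)$. Then $n$ is odd, and there is a basis in which suitable scalar multiples of $x$, $y$ and $B$ have matrices over $\F_p$.
\end{lem}

\begin{proof}
Write $x^2=a$ and $y^2=b$ with $a,b \in \F_q^{\times}$. The map $s=xy+yx$ is self-adjoint and commutes with $x$ and $y$. Let $R=\F_q[s]$. Any $h \in R$ with $h^2 \in \F_q^{\times}$ is a similarity, so it is a scalar by hypothesis. Hence $R$ has no nontrivial idempotents and, by Hensel's lemma, its residue field has odd degree over $\F_q$. It follows that every unit of $R$ is a scalar multiple of a square.

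The map $z=xy-yx$ anticommutes with $x$ and $y$, and it satisfies $z^*=-z$ and $z^2=s^2-4ab$. If $z^2$ is a unit, write $z^2=\mu h^2$ with $\mu \in \F_q$ and $h \in R$. Then $zh^{-1}$ is a similarity anticommuting with $x$ and $y$, contrary to the hypothesis. So $s^2-4ab$ is nilpotent, and $ab$ is a square in $\F_q$. After rescaling $y$, we may assume that $b=a$ and $s-2a$ is nilpotent. Then $u=x^{-1}y$ is a unipotent isometry inverted by $x$. So $N=(u-1)(u+1)^{-1}$ is a nilpotent element of $\mathfrak{so}(V)$ with $xN=-Nx$.

Let $\mathfrak{k}$ and $\mathfrak{p}$ be the $1$- and $(-1)$-eigenspaces of conjugation by $x$ on $\mathfrak{so}(\bar{V})$. If a nonzero element of $\mathfrak{k}$ commutes with $N$, then the Cayley transforms of its multiples give infinitely many isometries of $\bar{V}$ centralising $x$ and $y$. This contradicts Lemma \ref{l:frob}(i). So ${\rm ad}\,N:\mathfrak{k} \to \mathfrak{p}$ is injective. By duality under the trace form, ${\rm ad}\,N:\mathfrak{p} \to \mathfrak{k}$ is surjective. If the eigenspaces of $x$ on $\bar{V}$ have dimensions $i$ and $j$, it follows that
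\[
\dim C_{\mathfrak{so}(\bar{V})}(N)=\dim\mathfrak{p}-\dim\mathfrak{k}=ij-\binom{i}{2}-\binom{j}{2} \leqs \frac{n}{2}.
\]
Thus $N$ is regular, with Jordan type $(n)$ if $n$ is odd and $(n-1,1)$ if $n$ is even.

If $n$ is even, then $\ker N$ is an $x$-invariant $2$-space with a $1$-dimensional radical. Since $x$ is semisimple, it fixes a complement $\la w \ra$ to this radical. The reflection in $w$ then commutes with $x$ and $N$, a contradiction.

So $n$ is odd. Then $a$ is a square and we may assume $a=1$. Choose an eigenvector $v$ of $x$ outside ${\rm im}\,N$, so the vectors $N^iv$ with $0 \leqs i<n$ form a basis. We have $B(v,N^iv)=0$ for odd $i$. Hence there is a unit $h$ of $\F_q[N^2]$ such that, for all $\psi \in \F_q[N]$, the value $B(v,\psi v)$ is the coefficient of $N^{n-1}$ in $h\psi$. Write $h=\mu h_1^2$ with $\mu \in \F_q$ and $h_1 \in \F_q[N^2]$, and replace $v$ by $h_1^{-1}v$. Then $B(N^iv,N^jv)=(-1)^i\mu\,\delta_{i+j,n-1}$, and this basis has the required property.
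\end{proof}

\begin{prop}\label{p:odd}
Theorem \ref{t:main1} holds if $G_0 \in \cO$ is orthogonal and $q$ is odd.
\end{prop}

\begin{proof}
By Lemma \ref{l:odd1} and \eqref{e:S}, we may assume that $G>\ID$ and $\cS(G)$ is empty. We must show that any two maximal subgroups $H$ and $K$ meet nontrivially. Since ${\rm Aut}(G_0)/\ID$ is a cyclic $2$-group, $G$ contains ${\rm PGO}(V)$. By Lemma \ref{l:par}, we may assume that $K=C_G(y)$ is of kind (N) and $H$ is of kind (N) or (L).

In the first case, Lemma \ref{l:odd2} allows us to assume that $n$ is odd and that there is a basis as in its conclusion. Let $\phi$ raise coordinates in this basis to the $p$th power. Then ${\rm Aut}(G_0)=\ID\la \phi \ra$, so $1 \ne G \cap \la \phi \ra \leqs H \cap K$.

In the second case, $H=C_G(x)$ with $x^2=1$ and $x^*=-x$. Now $xy+yx$ lies in $\mathfrak{so}(V)$ and commutes with $x$ and $y$. If it is nonzero, then the Cayley transform and Lemma \ref{l:frob}(i) give $H \cap K \ne 1$. If it is zero, then the image of $y$ lies in $H \cap K$.
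\end{proof}

\subsection{Even characteristic}

Now assume $p=2$. For a nonzero singular vector $v$ and $w \in v^{\perp}$, recall the Eichler transformation
\[
E_{v,w}: z \mapsto z+B(z,v)w+B(z,w)v+Q(w)B(z,v)v.
\]
For fixed $v$, these maps form a unipotent subgroup of $\O(V)$ isomorphic to $v^{\perp}/\la v \ra$. The next lemma describes the pairs of nondegenerate subspaces whose stabiliser has no rational points.

\begin{lem}\label{l:even}
Let $\bar{V} \ne 0$ be a quadratic space over $\K$ with nondegenerate polar form. Let $F$ be a bijection of $\bar{V}$ which is semilinear for the $q$th power map and satisfies $Q(Fv)=Q(v)^q$. Let $U$ and $W$ be nondegenerate subspaces such that $F$ fixes or interchanges the sets $\{U,U^{\perp}\}$ and $\{W,W^{\perp}\}$. Let $X$ be the group of isometries fixing both $U$ and $W$, and suppose $X^F=1$. Then
\begin{itemize}
\item[{\rm (i)}] the space $\bar{V}^F$ has plus type; and
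\item[{\rm (ii)}] $U \ne W$ and some isometry of $\bar{V}$ interchanges $U$ and $W$.
\end{itemize}
\end{lem}

\begin{proof}
Let $e$ and $e'$ be the orthogonal projections onto $U$ and $W$. The map $s=(e+e')^2$ is self-adjoint and commutes with $e$ and $e'$. So $\bar{V}$ is the orthogonal sum of its generalised eigenspaces $V_{\l}$, and $U$, $W$ and $X=\prod_{\l}X_{\l}$ decompose accordingly. Since $F$ conjugates $s$ to $s$ or $s+1$, it permutes the $V_{\l}$. If $F_{\l}$ is the least power of $F$ fixing $V_{\l}$, then $X_{\l}^{F_{\l}}=1$. We will prove the following for each nonzero $V_{\l}$:
\begin{itemize}
\item[($*$)] $\dim V_{\l}=4$, there is an $F_{\l}$-stable totally singular $2$-space in $V_{\l}$, and the triple $(V_{\l},U \cap V_{\l},W \cap V_{\l})$ is determined up to isometry by $\l$, with $U \cap V_{\l} \ne W \cap V_{\l}$.
\end{itemize}
This gives (i). It also gives (ii), because $s$ and $X$ are symmetric in $U$ and $W$.

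So assume $\bar{V}=V_{\l}$ and $F=F_{\l}$. By Lemma \ref{l:frob}, $X$ has no infinite unipotent subgroup. Replacing $W$ by $W^{\perp}$ if necessary, we may assume $\l \ne 1$. Then $U \cap W^{\perp}=U^{\perp} \cap W=0$. So $W$ is the graph of a linear map $\theta:U \to U^{\perp}$, and $W^{\perp}$ is the graph of its adjoint $\theta^*$. Put $T=\theta^*\theta$. On $U$ we have $s=T(1+T)^{-1}$, so the only eigenvalue of $T$ is $\mu=\l/(1+\l)$.

\smallskip
\noindent \emph{Case 1. $\l=0$.}
The map $N$ which is $\theta$ on $U$ and $\theta^*$ on $U^{\perp}$ is nilpotent. Its kernel is $J \oplus J'$, where $J=U \cap W$ and $J'=U^{\perp} \cap W^{\perp}$, and $F$ fixes or interchanges $J$ and $J'$. The reflection in a nonsingular vector of $J$ or $J'$ lies in $X$. If there is such a vector, then $X^F$ contains a reflection or a product of two distinct commuting reflections. So $J$ and $J'$ are totally singular. By considering Eichler transformations, we see that each has dimension at most $1$. Since $\dim J-\dim J'=\dim U-\dim U^{\perp}$ is even, we have $J=\la v \ra$ and $J'=\la v' \ra$ with $v$ and $v'$ nonzero.

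The image of $\theta$ is $U^{\perp} \cap (J')^{\perp}$, which contains $v'$. Choose $w \in U$ with $\theta w=v'$, and similarly $w' \in U^{\perp}$ with $\theta^*w'=v$. Then $B(v,w)=B(v',w')$. If this is zero, then for $\gamma \in \K$ and $z \in U$ we have
\[
\theta E_{v,\gamma w}z=\theta z+\gamma B(z,v)v'=E_{v',\gamma w'}\theta z.
\]
So the maps $E_{v,\gamma w}E_{v',\gamma w'}$ form an infinite unipotent subgroup of $X$, a contradiction. Hence $\la v,w,v',w' \ra$ is nondegenerate. Its orthogonal complement is $N$-invariant and meets $\ker N$ trivially, so it is zero. Thus $U$ and $U^{\perp}$ are planes, and after rescaling $v'$ we have $\theta z=B(z,v)v'$. This proves ($*$), the required $2$-space being $J \oplus J'$.

\smallskip
\noindent \emph{Case 2. $\l \ne 0$.}
Now $\theta$ is bijective. So restriction identifies $X$ with the group of linear maps of $U$ preserving both $Q$ and $Q'=Q \circ \theta+\mu Q$. The polar form of $Q'$ is $B(T_0\,\cdot\,,\cdot)$, where $T_0=T+\mu$ is nilpotent. Its radical $J=\ker T_0$ has positive even dimension. On $J$, the form $Q'$ is the square of a linear form, with kernel $J_0 \ne 0$.

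The reflections of $U$ preserving $Q'$ are precisely the reflections in the $Q$-nonsingular vectors of $J_0$. They correspond to the elements $g \in X$ with $\dim[\bar{V},g]=2$. If $J_0$ has no nonzero singular vector, then $\dim J_0=1$ and there is exactly one such $g$, which must be fixed by $F$. So $J_0$ contains a singular vector $v \ne 0$.

Let $Y=\{w \in U \cap v^{\perp} : T_0w \in \la v \ra\}$. If $w \in Y$ and $T_0w=\gamma v$, then
\[
Q'(E_{v,w}z)=Q'(z)+(Q'(w)+\gamma)B(z,v)^2
\]
for all $z \in U$. So $X$ has a unipotent subgroup of dimension at least $\dim Y-2$, and thus $\dim Y \leqs 2$. If $v=T_0w$ for some $w$, then $v \in J^{\perp}$ and $B(v,w)=B(T_0w,w)=0$. So $Y$ contains $J+\la w \ra$, which is too large. Hence $v \notin {\rm im}\,T_0=U \cap J^{\perp}$. Since $Y$ contains $J \cap v^{\perp}$, it follows that $J$ is a nondegenerate $2$-space. Then $T_0$ is both nilpotent and injective on $U \cap J^{\perp}$, so $U=J$.

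If $Q'=0$ then $X={\rm O}_2(\K)$, contrary to Lemma \ref{l:frob}(ii). So in suitable coordinates on $U$, with $v=(1,0)$, we have
\begin{equation}\label{e:block}
Q=x_1x_2, \qquad Q \circ \theta=\mu(x_1+x_2)x_2.
\end{equation}
This determines the triple. Finally, $\la v,\theta v \ra$ is the unique totally singular $2$-space invariant under $e$ and $e'$, so it is $F$-stable.
\end{proof}

Conversely, a linear map preserving both forms in \eqref{e:block} fixes three lines, so it is the identity. This suggests the following construction. Let $L=\F_{q^j}=\F_q(\mu)$ with $\mu \ne 0,1$. Let $M_j=U_j \perp U_j^{\perp}$, where each summand is $L^2$ with the form ${\rm Tr}_{L/\F_q}(x_1x_2)$. Let $W_j$ be the graph of the map
\[
U_j \to U_j^{\perp}, \qquad (x_1,x_2) \mapsto (\mu(x_1+x_2),x_2).
\]
Then $U_j$ and $W_j$ are nondegenerate $2j$-spaces of plus type. Over $\K$, the space $M_j$ is a sum of $j$ blocks of the form \eqref{e:block}, on which $s$ has distinct nonzero eigenvalues. Therefore
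\begin{equation}\label{e:rigid}
\mbox{only the identity in ${\rm O}(M_j \otimes \K)$ fixes both $U_j$ and $W_j$.}
\end{equation}

\begin{prop}\label{p:minus}
Theorem \ref{t:main1} holds if $G_0=\O_n^{-}(q) \in \cO$ and $q$ is even.
\end{prop}

\begin{proof}
First let $G=G_0$ and write $n=4j+4$. Take $V=M_j \perp P \perp P'$, where $P$ is a hyperbolic plane and $P'$ is an anisotropic plane. Choose nonzero vectors $v \in P$ and $v' \in P'$ with $v$ singular. Let $P''$ be the graph of the map $P \to P'$ given by $z \mapsto B(z,v)v'$. Then $U=U_j \perp P$ and $W=W_j \perp P''$ are nondegenerate of plus type and dimension $n/2$, so their stabilisers are conjugate maximal subgroups. An isometry $g$ fixing both preserves $V_0=P \perp P'$, and it is trivial on $M_j$ by \eqref{e:rigid}. It satisfies $gv=\gamma v$ and $gv'=\gamma^{-1}v'$ for some $\gamma$. Since $Q(v') \ne 0$ we get $\gamma=1$, so $g$ is the identity or the reflection in $v'$. The latter is not in $G$, and so $\b(G)=2$.

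Now let $G>G_0$. Since ${\rm Out}(G_0)$ is a cyclic $2$-group, $G$ contains ${\rm O}(V)$. By Lemma \ref{l:even}(i), any two subgroups of kind (N) meet nontrivially. The result follows from Lemma \ref{l:par} and \eqref{e:S}.
\end{proof}

\begin{prop}\label{p:plus}
Theorem \ref{t:main1} holds if $G_0=\O_{2r}^{+}(q) \in \cO$ and $q \in \{2,4\}$.
\end{prop}

\begin{proof}
By \eqref{e:S}, we may assume that $\cS(G)$ is empty. Since $r$ is odd, a subgroup of kind (N) is the stabiliser of a nondegenerate subspace of dimension $r-k$, where $k \geqs 1$ is odd.

\smallskip
\noindent \emph{Step 1. $\b(\O_{2r}^{+}(2))=\a(\O_{2r}^{+}(4))=2$.}
Put $j=(r-1)/2$ and form $M_j \perp P$ over $\F_2$, where $P$ is a hyperbolic plane. Then $P=U_j^{\perp} \cap W_j^{\perp}$ in this space. By \eqref{e:rigid}, the isometries fixing $U_j$ and $W_j$ form the group ${\rm O}(P)$, which has order $2$ and is generated by a reflection. So $\b(\O_{2r}^{+}(2))=2$.

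By Lemma \ref{l:even}(ii) and \eqref{e:rigid}, a unique isometry $\iota$ of $M_j \otimes \K$ interchanges $U_j$ and $W_j$. By uniqueness, it is an involution defined over $\F_2$. Let it act trivially on $P$. Put $V=(M_j \perp P) \otimes \F_4$ and $\s=\iota \otimes \phi$, where $\phi$ is the squaring map on $\F_4$. An isometry of $V$ which commutes with $\s$ and fixes $U_j \otimes \F_4$ also fixes $W_j \otimes \F_4$, so again it lies in ${\rm O}_2^{+}(2)$. Thus $C_{G_0}(\s)$ and the stabiliser of $U_j \otimes \F_4$ are maximal subgroups of $\O_{2r}^{+}(4)$ with trivial intersection.

\smallskip
\noindent \emph{Step 2. If $G \ne \O_{2r}^{+}(2)$ and two maximal subgroups $H$, $K$ meet trivially, then they are of kinds {\rm (F)} and {\rm (N)}.}
By Lemma \ref{l:par}, we may assume that $K=G_U$ with $U$ nondegenerate of dimension $r-k$. We must rule out the kinds (N) and (L) for $H$.

Suppose $H=G_W$ with $\dim W<r$, and take a $2$-space $P \leqs U^{\perp} \cap W^{\perp}$. Every isometry acting trivially on $P^{\perp}$ fixes $U$ and $W$. If $P$ is degenerate, these isometries include a nontrivial Eichler transformation. If not, they form a group ${\rm O}_2^{\pm}(q)$, which meets $G$ nontrivially.

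Suppose $H$ is of kind (L). The dimensions of the two algebraic subgroups sum to $\dim\bar{G}+k^2$, so Lemma \ref{l:frob}(i) applies if $q=4$. If $q=2$, then $G={\rm O}_{2r}^{+}(2)$. We have $|{\rm GL}_r(2)|>0.28 \cdot 2^{r^2}$ and $|{\rm O}_{m}^{\pm}(2)|=2\kappa\, 2^{m(m-1)/2}$, where $\kappa \geqs 1/2$ and $\kappa \to \prod_{i \geqs 1}(1-4^{-i})>0.68$ as $m \to \infty$. For large $r$, this gives
\[
\frac{|H||K|}{|G|}>0.99 \cdot 2 \cdot 0.28 \cdot 2^{k^2}>1.
\]

In particular, Step 2 shows that $\a({\rm O}_{2r}^{+}(2))=3$ and $\b(\O_{2r}^{+}(4))=3$.

\smallskip
\noindent \emph{Step 3. If $q=4$ and $G>G_0$, then $\a(G)=3$.}
Here $G$ has index at most $2$ in $A={\rm Aut}(G_0)$. By Step 2, it suffices to show that $D=C_A(\s) \cap A_U$ either meets $G_0$ nontrivially or has order at least $4$, where $\s$ is as in (F) and $U$ is nondegenerate with $\dim U<r$.

Put $W=\s U$ and take a $\s$-stable $2$-space $P \leqs U^{\perp} \cap W^{\perp}$. If $P$ is degenerate, then $D$ contains a nontrivial Eichler transformation defined over $\F_2$. So assume $P$ is nondegenerate. Then $D$ contains the reflection $y$ in a nonsingular vector of $P^{\s}$. Let $\tilde{X}$ be the stabiliser of the set $\{U,W\}$ in ${\rm O}(P^{\perp} \otimes \K)$, and view $\s$ as a Frobenius map. If $\tilde{X}^{\s}=1$, then Lemma \ref{l:even}(ii) shows that the subgroup fixing $U$ and $W$ has index $2$ in $\tilde{X}$. This contradicts Lemma \ref{l:frob}(ii). So there exists $1 \ne g \in \tilde{X}^{\s}$. One of $g$ and $g\s$ lies in $D \setminus \la y \ra$, and therefore $|D| \geqs 4$.
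\end{proof}

Theorem \ref{t:main1} now follows from \eqref{e:bgl} and Propositions \ref{p:red}, \ref{p:l2}, \ref{p:sp}, \ref{p:odd}, \ref{p:minus} and \ref{p:plus}.

\section{An infinite family}\label{s:inf}

It remains to prove Theorem \ref{t:main3}. By Theorem \ref{t:main1}(ii), the following result is sufficient.

\begin{prop}
There are infinitely many primes $r$ such that $\cS(\O_{2r}^{+}(4))$ is empty.
\end{prop}

\begin{proof}
Let $N$ be large. The number of primes $r \equiv 2 \pmod{15}$ with $10 \leqs 2r \leqs N$ is at least a constant multiple of $N/\log N$. We show that $\cS(\O_{2r}^{+}(4))$ is non-empty for only $O(N^{0.95})$ of them.

A member of this collection gives an absolutely irreducible module of dimension $2r$ for a quasisimple group $S$, which can be realised over $\F_4$ but not over $\F_2$. It is not the natural module of a classical group. We may ignore finitely many $S$, and in particular the sporadic groups and the exceptional covers.

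\smallskip
\noindent \emph{Case 1. $S=A_m$.}
The irreducible modules of $S_m$ are realised over $\F_2$, so our module does not extend to $S_m$. By \cite{KST}, its dimension is therefore at least $2^{(m-6)/4}$. So $m=O(\log N)$. Since $A_m$ has $e^{O(\sqrt{m})}$ conjugacy classes, we obtain $N^{o(1)}$ values of $r$.

\smallskip
\noindent \emph{Case 2. $S$ is of Lie type in characteristic $2$.}
In type $A_1$ all degrees are powers of $2$, and no other type has an irreducible module of dimension $2$. So by Steinberg's tensor product theorem, $2r$ is the dimension of a restricted module. The exceptional types give finitely many values. For a classical type of rank $\ell$, we have $\ell=O(N^{1/2})$ by \cite[Proposition 5.4.11]{KL}, since the module is not natural.

A restricted weight has all its coefficients in $\{0,1\}$. Its coefficients on a subdiagram $A_{\ell-1}$ correspond to a composition $(c_1,\ldots,c_j)$ of $\ell$, and its Weyl orbit has size at least $\ell!/(c_1!\cdots c_j!)$. This multinomial coefficient is at least $j!$ and at least $2^{\ell-\max c_i}$. So $j=o(\log N)$, and the parts other than a largest one have sum at most $\log_2N$. For each $\ell$ there are $N^{o(1)}$ such compositions, so we obtain at most $N^{1/2+o(1)}$ values of $r$.

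\smallskip
\noindent \emph{Case 3. $S$ is of Lie type over $\F_s$ with $s$ odd.}
Let $\ell$ be the rank of the ambient algebraic group. If $\ell=1$, then $2r \in \{(s-1)/2,s-1,s+1\}$, so $s$ is one of $4r+1$ and $2r \pm 1$. As $r \equiv 2 \pmod{15}$, it follows that $s$ is a power of $3$ or $5$. This gives $O(\log N)$ values of $r$. From now on let $\ell \geqs 2$. By \cite{LSe}, we have $s^{\ell}=O(N)$.

There are $O(N^{1/2})$ groups with $\ell \leqs 20$. By Brauer's permutation lemma, the number of absolutely irreducible $S$-modules realised over $\F_4$ is the number of classes of elements $x$ of odd order that are conjugate to $x^4$. For such an $x$, the fourth power map permutes its eigenvalues in a faithful representation of bounded dimension in the defining characteristic. So the semisimple part of $x$ has bounded order, and the number of these classes is bounded. This gives $O(N^{1/2})$ values of $r$.

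There are $O(N^{1/21}\log N)$ simply connected groups with $\ell>20$, and each has at most $27.2\,s^{\ell}$ conjugacy classes by \cite{FG}. So those with $s^{\ell} \leqs N^{0.9}$ give $O(N^{0.95})$ values of $r$. For the others we have $2r<s^{1.2\ell}$. By \cite{LSe,GT,GMST}, a nontrivial irreducible module of such a small dimension is a Weil module for a linear, unitary or symplectic group. These modules have boundedly many dimensions for each group, and the result follows.
\end{proof}

\end{document}
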